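\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\diam}{\textnormal{diam}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill $\Box$ \medskip}

\title{A deterministic approximation scheme for the expected diameter\\ of a stochastic convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the expected diameter of a stochastic convex hull (SCH), the hull of a random subset of $n$ points in $\mathbb{R}^d$ in which each point appears independently with its own probability.
When $d$ is part of the input, exact computation is \#P-hard.
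The best deterministic result we know of is the 1.633-approximation of Xue, Li, and Janardan, which takes $O(n^5 \log n + dn^2)$ time.
We give a deterministic fully polynomial-time approximation scheme, which computes a $(1+\varepsilon)$-approximation in $O(\varepsilon^{-4} n^3 \log^4 n + dn^2)$ time.
A second deterministic algorithm attains the same factor in $\varepsilon^{-O(1)} n^2 \log n + O(dn^2)$ time.
Both algorithms work in any metric space, where a quadratic number of distance evaluations is necessary.
They also approximate the moments and the upper tail probabilities of the diameter.
\end{abstract}

\section{Introduction}
The diameter is one of the simplest measures of the extent of a point-set, and in any dimension it can be found by inspecting all pairs of points.
The situation changes when the data are unreliable.
In the existential model of uncertainty, each point has a known position but is present only with a given probability, independently of the other points.
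The convex hull of the points that are present is a random polytope, called a \textit{stochastic convex hull} (SCH).
Its expected diameter is an average over exponentially many outcomes, and is \#P-hard to compute when the dimension is unbounded \cite{xue2017}.

Xue, Li, and Janardan \cite{xue2017} asked how well this expectation can be approximated in time polynomial in both the number $n$ of points and the dimension $d$.
They gave a deterministic algorithm with factor $2\sqrt{2}/\sqrt{3} \approx 1.633$.
Random sampling achieves any factor $1+\varepsilon$ \cite{huang2015}, but its answer is correct only with high probability.
In this paper, we show that every factor $1+\varepsilon$ can be achieved deterministically, in time polynomial in $1/\varepsilon$, linear in $d$, and nearly quadratic in $n$.

\subsection{Related work} \label{sec-rework}
The diameter of uncertain points has been studied in several models.
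J{\o}rgensen et al.\ \cite{jorgensen2012} showed that its distribution is \#P-hard to compute when the locations are uncertain.
Li et al.\ \cite{li2015} approximated the expected diameter in the plane within $2/\sqrt{3}$ by means of the smallest enclosing ball.
As noted in \cite{xue2017}, their method gives the factor $\sqrt{2d/(d+1)}$ in $\mathbb{R}^d$, at a cost exponential in $d$.
Huang and Li \cite{huang2015} gave fully polynomial-time \textit{randomized} approximation schemes in metric spaces for the expected diameter, for its upper tail, and for the lower tail of the closest-pair distance.
The closest earlier result is \cite[Theorem~5]{xue2017}, the 1.633-approximation in $O(n^5 \log n + dn^2)$ time, which classifies the outcomes by a sequence of five witness points.
We are not aware of a better deterministic factor in time polynomial in $n$ and $d$.
(That paper also treats the width and the combinatorial complexity in fixed dimension, which we do not consider.)

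The problem is also related to approximate counting.
The event that the diameter exceeds a threshold is a monotone 2-DNF formula in independent, arbitrarily biased variables.
DNF counting has a randomized approximation scheme \cite{karp1989}.
For formulas of polynomial size in unbiased variables, Gopalan et al.\ \cite{gopalan2013} achieve constant additive error deterministically in $n^{\tilde{O}(\log\log n)}$ time.
Bounds for constant width do not transfer directly to our setting, because encoding a small probability by unbiased bits makes the terms wide.

In technique, the nearest work is that of Yin and Zhang \cite{yin2026}, who gave deterministic approximation schemes for spin systems of unbounded degree.
They shorten long sums of functions greedily, controlling the $L^2$ error through inner products that can be computed exactly.
This principle is also behind Maurey's sampling argument \cite{pisier1981} and kernel herding \cite{chen2010}, and we rely on it too.
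Their theorems require weak interactions (high temperature or tree uniqueness).
For instance, their high-temperature condition would ask that, for every point, the points beyond the threshold distance from it have total probability at most $1/100$.
A stochastic dataset need not satisfy any condition of this kind.

\subsection{Our results}
\textbf{A fully polynomial-time scheme.}
We give a deterministic $(1+\varepsilon)$-approximation of the expected diameter that runs in $O(\varepsilon^{-4} n^3 \log^4 n + dn^2)$ time (Theorem~\ref{thm-fptas}).
The algorithm builds $O(\varepsilon^{-2} \log^2 n)$ subsets of the points, deciding one point at a time, and averages their \textit{scores}.
The method of conditional expectations \cite{raghavan1988} cannot be applied directly, since the conditional expectations are again expected diameters.
However, the difficulty comes only from pairs of undecided points, and those pairs are unaffected by the decisions made so far.
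The Cauchy--Schwarz inequality separates them from the other pairs, and leaves an error bound that we can compute exactly.
The score is designed so that this bound gives a relative error.
\smallskip

\noindent
\textbf{Nearly quadratic time.}
At the price of a larger polynomial in $1/\varepsilon$, we reduce the running time to $\varepsilon^{-O(1)} n^2 \log n + O(dn^2)$ (Theorem~\ref{thm-fast}).
For each distance threshold, we split the points into a part that obeys a Poisson approximation and a part of small total probability.
The second part is thinned to very few points and then passed to the first algorithm.
In general metric spaces, the resulting dependence on $n$ is optimal up to the factor $\log n$ (Appendix~\ref{app-lower}).
We also obtain deterministic schemes for the two tail probabilities of Huang and Li mentioned above, in the existential model (Corollary~\ref{cor-tail}).

\subsection{Preliminaries} \label{sec-prelim}
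We follow the terminology of \cite{xue2017}.
A \textit{stochastic dataset} $\mathcal{S} = (S,\pi)$ consists of a set $S$ of $n \geq 2$ points and a function $\pi: S \rightarrow (0,1]$.
Throughout, $R$ denotes its random \textit{realization}, which contains each $a \in S$ independently with probability $\pi(a)$.
For $X \subseteq S$, we write $\pi(X) = \sum_{a \in X} \pi(a)$ and $\diam(X) = \max_{a,b \in X} \dist(a,b)$, where a maximum over the empty set is 0.
In $\mathbb{R}^d$, a finite set and its convex hull have the same diameter, so the quantity of interest is
\begin{equation*}
\diam_\mathcal{S} = \E[\diam(R)].
\end{equation*}
We compute all pairwise distances at the start, in $O(dn^2)$ time.
After that, we use only that $\dist$ is symmetric and nonnegative with $\dist(a,a)=0$.
In particular, no lemma below needs the triangle inequality.
Running times count arithmetic operations and comparisons; bit complexity is discussed in Appendix~\ref{app-bits}.

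A $\delta$-\textit{approximation} of a number $z \geq 0$ is a number in $[z/\delta, z]$.
A number $z'$ \textit{estimates $z$ with relative error} $\alpha$ if $|z'-z| \leq \alpha z$.
In that case, if $\alpha<1$, then $z'/(1+\alpha)$ is a $\frac{1+\alpha}{1-\alpha}$-approximation of $z$.
Hence, to get a $(1+\varepsilon)$-approximation for $\varepsilon \in (0,1]$, it is enough to achieve relative error $O(\eta)$ for a parameter $\eta \in (0,1/6]$, and to let $\eta$ be a small constant multiple of $\varepsilon$.
In our time bounds, $\tilde{O}(\cdot)$ hides factors polylogarithmic in $n/\varepsilon$.

Let $\mathcal{H}$ be the space of square-integrable real functions of a pair $(R,t)$ with $t \in [0,\infty)$, under the inner product
\begin{equation*}
\ip{f}{g} = \E\left[ \int_0^\infty f(R,t)\, g(R,t)\, dt \right].
\end{equation*}
For a nonnegative random variable $Z = Z(R)$, let $\chi(Z) \in \mathcal{H}$ be the indicator function of $t < Z(R)$.
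Then
\begin{equation} \label{eq-min}
\ip{\chi(Z)}{\chi(Z')} = \E[\min\{Z,Z'\}] \quad \text{and} \quad \norm{\chi(Z)}^2 = \E[Z].
\end{equation}

\section{Approximating the expected diameter to any precision} \label{sec-fptas}
Consider a stochastic dataset $\mathcal{S} = (S,\pi)$ whose points $a_1,\dots,a_n$ are listed in an arbitrary order, and set $p_i = \pi(a_i)$.
In this section we estimate $\diam_\mathcal{S}$ with relative error $O(\eta)$ in time polynomial in $n$ and $1/\eta$.
For $X \subseteq S$, we denote by $X_{<i}$, $X_{\leq i}$, $X_{>i}$ the sets of points of $X$ whose indices lie in the indicated ranges.

\subsection{The reach and the score}
Suppose that the first $i$ points have been decided, where $0 \leq i \leq n$, and that $Y \subseteq S_{\leq i}$ is the set of those chosen.
The remaining points are still random.
We define the \textit{reach} of $Y$ as the random variable
\begin{equation*}
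\rho_i(Y) = \max\{\dist(a,b) : a \in Y,\ b \in Y \cup R_{>i}\}.
\end{equation*}
It covers all pairs in $Y \cup R_{>i}$ except those inside $R_{>i}$, so $\diam(Y \cup R_{>i}) = \max\{\rho_i(Y), \diam(R_{>i})\}$.
Define
\begin{equation*}
m_i(Y) = \E[\rho_i(Y)], \qquad v_i(Y) = \E[\diam(Y \cup R_{>i})] - m_i(Y), \qquad h_i = \chi(\diam(R_{>i})).
\end{equation*}
Note that $v_i(Y) \geq 0$ and $v_n(Y) = 0$.
Since $\max\{x,y\} - x = y - \min\{x,y\}$, Equation~\ref{eq-min} gives
\begin{equation} \label{eq-residue}
v_i(Y) = \norm{h_i}^2 - \ip{\chi(\rho_i(Y))}{h_i}.
\end{equation}
The functions $h_i$ contain the hard part of the problem, and they will appear only in the analysis.

Reaches, on the other hand, are easy to handle.
Call a random variable \textit{simple} if it has the form $Z = \max\{c, \max_{a \in R} r(a)\}$ for a constant $c \geq 0$ and a function $r: S \rightarrow [0,\infty)$.
Its \textit{description} consists of $c$, $r$, and a list of $S$ in non-increasing order of $r$.
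The reach $\rho_i(Y)$ is simple: take $c = \diam(Y)$, $r(b) = \max_{a \in Y} \dist(a,b)$ for $b \in S_{>i}$, and $r(b) = 0$ for $b \in S_{\leq i}$.

\begin{lemma} \label{lem-inner}
Given the descriptions of simple variables $Z$ and $Z'$, one can compute $\E[Z]$ and $\ip{\chi(Z)}{\chi(Z')}$ in $O(n)$ time.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_n$ be the sorted list of $Z$.
Conditioning on the first point of the list that lies in $R$, we get
\begin{equation*}
\E[Z] = \sum_{l=1}^n \max\{c,r(b_l)\} \cdot \pi(b_l) \prod_{l'<l} (1-\pi(b_{l'})) + c \prod_{l=1}^n (1-\pi(b_l)),
\end{equation*}
which can be evaluated in one pass.
If $Z'$ is given by $c'$ and $r'$, then $\max\{Z,Z'\}$ is the simple variable given by $\max\{c,c'\}$ and $\max\{r,r'\}$.
Its list is obtained by merging the two sorted lists and keeping the first occurrence of each point.
Finally, $\ip{\chi(Z)}{\chi(Z')} = \E[Z] + \E[Z'] - \E[\max\{Z,Z'\}]$ by Equation~\ref{eq-min}.
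\end{proof}

Now fix $k \in \{1,\dots,n\}$, the number of points to be decided.
Theorem~\ref{thm-fptas} uses only $k=n$; smaller values are needed in Sec.~\ref{sec-fast}.
Let $X \subseteq S_{\leq k}$ be any set.
For $i \in \{1,\dots,k\}$, let $\xi_i = 1$ if $a_i \in X$ and $\xi_i = 0$ otherwise, and define
\begin{equation*}
f_i = \chi(\rho_i(X_{<i} \cup \{a_i\})) - \chi(\rho_i(X_{<i})), \qquad \Delta_i = \diam(X_{<i} \cup \{a_i\}) - \diam(X_{<i}).
\end{equation*}
Both depend on $X$ only through $X_{<i}$, so they are known before $\xi_i$ is chosen.
Adding a point cannot decrease the reach.
Thus $f_i$ takes values in $\{0,1\}$, and
\begin{equation} \label{eq-fnorm}
\norm{f_i}^2 = m_i(X_{<i} \cup \{a_i\}) - m_i(X_{<i}).
\end{equation}
We define the \textit{score} of $X$ as
\begin{equation*}
\varLambda(X) = m_k(X) - \sum_{i=1}^k (\xi_i - p_i) \norm{f_i}^2.
\end{equation*}
For $k=n$, this is $\diam(X)$ corrected by a term that would have mean zero if $X$ were random, i.e., by a control variate.
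We first express the error of the score exactly.

\begin{lemma} \label{lem-error}
For every $X \subseteq S_{\leq k}$, we have
\begin{equation*}
\diam_\mathcal{S} - \varLambda(X) - v_k(X) = \sum_{i=1}^k (\xi_i - p_i) \ip{f_i}{h_i}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $F_i(Y) = m_i(Y) + v_i(Y) = \E[\diam(Y \cup R_{>i})]$.
Fix $i \in \{1,\dots,k\}$, and write $Y = X_{<i}$ and $Y^+ = Y \cup \{a_i\}$.
Conditioning on whether $a_i \in R$ gives $F_{i-1}(Y) = p_i F_i(Y^+) + (1-p_i) F_i(Y)$.
Also, $F_i(X_{\leq i}) = \xi_i F_i(Y^+) + (1-\xi_i) F_i(Y)$.
Subtracting, and using Equations~\ref{eq-residue} and \ref{eq-fnorm}, we obtain
\begin{equation*}
F_i(X_{\leq i}) - F_{i-1}(X_{<i}) = (\xi_i - p_i)\left(F_i(Y^+) - F_i(Y)\right) = (\xi_i - p_i)\left( \norm{f_i}^2 - \ip{f_i}{h_i} \right).
\end{equation*}
Summed over $i$, the left side telescopes to $F_k(X) - F_0(\emptyset) = m_k(X) + v_k(X) - \diam_\mathcal{S}$.
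The lemma follows from the definition of $\varLambda(X)$.
\end{proof}

\noindent
Lemma~\ref{lem-error} suggests choosing several sets $X$ so that their vectors $(\xi_i-p_i) f_i$ nearly cancel.
A random choice of $\xi_i$ would contribute a variance of at most $p_i \norm{f_i}^2$.
Our next observation bounds the sum of these variances by twice the score, up to terms that are again multiples of $\xi_i - p_i$.
This is what will make the error relative.

\begin{lemma} \label{lem-variance}
For every $X \subseteq S_{\leq k}$, we have
\begin{equation*}
\sum_{i=1}^k \Big( p_i \norm{f_i}^2 - (\xi_i - p_i)\big(\norm{f_i}^2 - \Delta_i\big) \Big) \leq 2 \varLambda(X).
\end{equation*}
\end{lemma}
\begin{proof}
Fix $i$ and write $Y = X_{<i}$.
If $a_i \notin R$, then $\rho_{i-1}(Y) = \rho_i(Y)$.
If $a_i \in R$, then $\rho_{i-1}(Y)$ also covers the distances between $Y$ and $a_i$, which are at most $\diam(Y) + \Delta_i \leq \rho_i(Y) + \Delta_i$.
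Hence $m_{i-1}(Y) \leq m_i(Y) + p_i \Delta_i$.
With Equation~\ref{eq-fnorm}, this gives
\begin{equation*}
\xi_i \norm{f_i}^2 = m_i(X_{\leq i}) - m_i(X_{<i}) \leq m_i(X_{\leq i}) - m_{i-1}(X_{<i}) + p_i \Delta_i.
\end{equation*}
We sum over $i$.
Since $m_0(\emptyset) = 0$ and $\sum_i \xi_i \Delta_i = \diam(X) \leq m_k(X)$, we get
\begin{equation*}
\sum_{i=1}^k \xi_i \norm{f_i}^2 \leq m_k(X) + \sum_{i=1}^k p_i \Delta_i \leq 2 m_k(X) - \sum_{i=1}^k (\xi_i - p_i) \Delta_i.
\end{equation*}
Now subtract $2\sum_i (\xi_i - p_i)\norm{f_i}^2$ from both sides, and use $\xi_i - 2(\xi_i-p_i) = p_i - (\xi_i - p_i)$.
\end{proof}

It remains to remove the functions $h_i$ from the error.
They differ from step to step, but they are nested, which lets us use the dyadic decomposition from the proof of the Rademacher--Menshov inequality (see \cite{kashin1989}).
Let $L = \lfloor \log_2 k \rfloor + 1$.
Let $\mathcal{I}$ be the family of the intervals $\{(s-1)2^l + 1, \dots, s 2^l\}$, with integers $s \geq 1$ and $0 \leq l < L$, that meet $\{1,\dots,k\}$.
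Every $i \in \{1,\dots,k\}$ lies in exactly $L$ members of $\mathcal{I}$.
For $\tau \leq k$, the binary expansion of $\tau$ partitions $\{1,\dots,\tau\}$ into at most $L$ members of $\mathcal{I}$.

\begin{lemma} \label{lem-dyadic}
Let $e_1,\dots,e_k \in \mathcal{H}$, and set $u_I = \sum_{i \in I,\, i \leq k} e_i$ for $I \in \mathcal{I}$.
Then
\begin{equation*}
\left( \sum_{i=1}^k \ip{e_i}{h_i} \right)^2 \leq L \cdot \diam_\mathcal{S} \cdot \sum_{I \in \mathcal{I}} \norm{u_I}^2.
\end{equation*}
\end{lemma}
\begin{proof}
The functions $h_i$ take values in $\{0,1\}$, and $h_0 \geq h_1 \geq \dots \geq h_k$ pointwise.
So for fixed $(R,t)$, the indices $i \in \{1,\dots,k\}$ with $h_i(R,t) = 1$ form a prefix, which is empty if $h_0(R,t) = 0$.
Partitioning this prefix into at most $L$ members of $\mathcal{I}$ and applying the Cauchy--Schwarz inequality, we have pointwise
\begin{equation*}
\left| \sum_{i=1}^k e_i h_i \right| \leq h_0 \cdot \left( L \sum_{I \in \mathcal{I}} u_I^2 \right)^{1/2}.
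\end{equation*}
We integrate over $(R,t)$ and apply the Cauchy--Schwarz inequality in $\mathcal{H}$.
The lemma follows because $\norm{h_0}^2 = \diam_\mathcal{S}$.
\end{proof}

\subsection{A fully polynomial-time approximation scheme} \label{sec-alg}
Set $N = \lceil 2L^2/\eta^2 \rceil$.
The algorithm builds sets $X^1,\dots,X^N \subseteq S_{\leq k}$ one after another.
It maintains a function $u_I \in \mathcal{H}$ for each $I \in \mathcal{I}$.
These functions are initially zero and are \textit{not} reset between the sets.
To build one set $X$, we perform the following step for $i = 1,\dots,k$.
As $X_{<i}$ is known, so are $f_i$ and $\Delta_i$.
We compute
\begin{equation*}
\gamma = 2 \sum_{I \ni i} \ip{u_I}{f_i} + L(1-2p_i)\norm{f_i}^2 + L\big(\norm{f_i}^2 - \Delta_i\big),
\end{equation*}
and we put $a_i$ into $X$ if and only if $\gamma < 0$.
This choice guarantees $(\xi_i - p_i)\gamma \leq 0$.
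We then add $(\xi_i - p_i) f_i$ to $u_I$ for each of the $L$ intervals $I$ containing $i$.
When all the sets are built, we compute the average score $A = \frac{1}{N}\sum_{j=1}^N \varLambda(X^j)$.

\begin{lemma} \label{lem-greedy}
The algorithm runs in $O(k^2N^2 n + kNn\log n)$ time.
Its output satisfies $A \geq 0$ and
\begin{equation*}
\left| \diam_\mathcal{S} - A - \frac{1}{N}\sum_{j=1}^N v_k(X^j) \right| \leq 2\eta \cdot \diam_\mathcal{S}.
\end{equation*}
\end{lemma}
\begin{proof}
Consider the potential $Q = \sum_{I \in \mathcal{I}} \norm{u_I}^2$.
For $\xi \in \{0,1\}$, we have $(\xi - p)^2 = p(1-p) + (1-2p)(\xi-p)$.
Hence one step changes $Q$ by
\begin{align*}
2(\xi_i - p_i) \sum_{I \ni i} \ip{u_I}{f_i} + L(\xi_i - p_i)^2 \norm{f_i}^2
&= L p_i(1-p_i)\norm{f_i}^2 + (\xi_i - p_i)\Big(\gamma - L\big(\norm{f_i}^2 - \Delta_i\big)\Big) \\
&\leq L \Big( p_i \norm{f_i}^2 - (\xi_i - p_i)\big(\norm{f_i}^2 - \Delta_i\big) \Big).
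\end{align*}
By Lemma~\ref{lem-variance}, building $X^j$ adds at most $2L\varLambda(X^j)$ to $Q$.
So at the end we have $0 \leq Q \leq 2LNA$, and in particular $A \geq 0$.

Write $D = \diam_\mathcal{S}$ and $V = \frac{1}{N}\sum_j v_k(X^j) \geq 0$.
Let $e_i$ be the sum of the vectors $(\xi_i - p_i) f_i$ over the $N$ sets.
Lemma~\ref{lem-error} gives $N(D-A-V) = \sum_i \ip{e_i}{h_i}$, and the final functions $u_I$ are exactly those of Lemma~\ref{lem-dyadic}.
Therefore,
\begin{equation*}
(D - A - V)^2 \leq \frac{L D Q}{N^2} \leq \frac{2L^2}{N} \cdot DA \leq \eta^2 DA.
\end{equation*}
It follows that $A \leq D + \eta\sqrt{DA} \leq D + (D+A)/2$, so $A \leq 3D$.
Thus $|D-A-V| \leq \sqrt{3}\,\eta D \leq 2\eta D$.

For the running time, we never tabulate the functions $u_I$.
Instead, for each of the $kN$ steps we store its index $i$, its coefficient $\xi_i - p_i$, and the descriptions of the two reaches defining $f_i$.
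While building a set, we maintain its diameter and its largest distance to each point of $S$, in $O(n)$ time per step.
The two descriptions then cost $O(n \log n)$ time.
The sum $\sum_{I \ni i} \ip{u_I}{f_i}$ has one term for each earlier step.
If that step had index $i'$ and vector $f'$, the term is the product of its coefficient, the number of members of $\mathcal{I}$ containing both $i$ and $i'$, and $\ip{f'}{f_i}$.
By four applications of Lemma~\ref{lem-inner}, each term takes $O(n)$ time.
The same lemma gives $\norm{f_i}^2$ and $m_k(X^j)$, and hence the scores.
So each step takes $O(kNn + n\log n)$ time.
\end{proof}

\noindent
We now take $k = n$.
All the terms $v_n(X^j)$ vanish, so $A$ itself estimates $\diam_\mathcal{S}$ with relative error $2\eta$.
Since $N = O(\eta^{-2}\log^2 n)$, we have proved our first result.

\begin{theorem} \label{thm-fptas}
There is a deterministic algorithm that, given $\mathcal{S}$ in $\mathbb{R}^d$ and $\varepsilon \in (0,1]$, computes a $(1+\varepsilon)$-approximation of $\diam_\mathcal{S}$ in $O(\varepsilon^{-4} n^3 \log^4 n + dn^2)$ time.
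\end{theorem}

\section{Approximating the expected diameter in nearly quadratic time} \label{sec-fast}
Consider again a stochastic dataset $\mathcal{S} = (S,\pi)$ of $n$ points.
For a simple graph $G$ on $S$, we say that a set \textit{spans an edge} if it contains both endpoints of an edge of $G$.
We denote by $q(G,\pi)$ the probability that $R$ spans an edge.
For $t \geq 0$, let $G_t$ be the graph joining the pairs at distance greater than $t$.
In this section we obtain a faster algorithm from the formula
\begin{equation} \label{eq-integral}
\diam_\mathcal{S} = \int_0^\infty q(G_t,\pi)\, dt.
\end{equation}
We first estimate $q(G,\pi)$ for one arbitrary graph $G$, and then show that only a few thresholds $t$ need such an estimate.

\subsection{The heavy set}
Let $\varGamma(a)$ be the set of neighbors of $a$ in $G$, and call $\pi(\varGamma(a))$ the \textit{degree} of $a$.
A graph is \textit{light} if all its degrees are at most $\eta$.
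For an edge $e = ab$, we write $p_e = \pi(a)\pi(b)$, and we set $\mu(G) = \sum_e p_e$.
Light graphs are handled by the following Poisson approximation of Arratia, Goldstein, and Gordon \cite[Theorem~1]{arratia1989}.

\begin{fact} \label{fact-poisson}
Let $\{J_e\}$ be a finite family of indicator variables with $\mu = \sum_e \E[J_e] > 0$.
Suppose each index $e$ has a set $B_e \ni e$ of indices such that $J_e$ is independent of the family $\{J_{e'} : e' \notin B_e\}$.
Set $b_1 = \sum_e \sum_{e' \in B_e} \E[J_e]\E[J_{e'}]$ and $b_2 = \sum_e \sum_{e' \in B_e \setminus \{e\}} \E[J_e J_{e'}]$.
Then
\begin{equation*}
\Big| \Pr\Big[ \sum\nolimits_e J_e = 0 \Big] - \exp(-\mu) \Big| \leq (b_1 + b_2) \cdot \frac{1-\exp(-\mu)}{\mu}.
\end{equation*}
\end{fact}

\begin{corollary} \label{cor-light}
If $G$ is light, then $q(G,\pi)$ can be estimated with relative error $O(\eta)$ in $O(n^2 + 1/\eta)$ time.
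\end{corollary}
\begin{proof}
We may assume $\mu = \mu(G) > 0$.
Let $J_e$ indicate that both endpoints of $e$ lie in $R$, and let $B_e$ consist of the edges meeting $e$.
For $e = ab$, the inner sums in $b_1$ and $b_2$ are each at most $p_e \cdot (\pi(\varGamma(a)) + \pi(\varGamma(b))) \leq 2\eta p_e$.
So $b_1 + b_2 \leq 4\eta\mu$, and Fact~\ref{fact-poisson} gives $|q(G,\pi) - z| \leq 4\eta z$ for $z = 1-\exp(-\mu)$.
As $\eta \leq 1/6$, the number $z$ estimates $q(G,\pi)$ with relative error $12\eta$.
To evaluate $z$ with relative error $O(\eta)$, we return 1 if $\mu \geq 1/\eta$, and otherwise use $O(1/\eta)$ terms of the exponential series.
\end{proof}

\noindent
A general graph need not be light.
However, unless $R$ is very likely to span an edge, it becomes light after deleting a set of small total probability, which we call the \textit{heavy set}.
We find this set by a capacitated version of the greedy edge packing of Bar-Yehuda and Even \cite{baryehuda1981}.

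\begin{lemma} \label{lem-heavy}
In $O(n^2)$ time, one can either certify that $q(G,\pi) \geq 1-\eta$, or find $H \subseteq S$ such that $G - H$ is light and $\pi(H) \leq 12\, q(G,\pi)/\eta^2$.
\end{lemma}
\begin{proof}
Assume $G$ has an edge, since otherwise $H = \emptyset$ works.
We assign values $x_e \geq 0$ to the edges, and let $y_a$ denote the sum of the values assigned so far to the edges at $a$.
We visit each edge $e = ab$ once and set $x_e = \min\{p_e/\eta,\ \pi(a) - y_a,\ \pi(b) - y_b\}$.
At the end, let $H = \{a : y_a = \pi(a)\}$ and $x = \sum_e x_e > 0$.
Then $\pi(H) \leq \sum_a y_a = 2x$.
Every edge $e$ of $G-H$ has $x_e = p_e/\eta$.
So for $a \notin H$ we have $\pi(a) \cdot \pi(\varGamma(a) \setminus H)/\eta \leq y_a \leq \pi(a)$, which shows that $G-H$ is light.

Let $Z = \sum_e x_e J_e / p_e$, where $J_e$ indicates that both endpoints of $e$ lie in $R$.
Then $\E[Z] = x$.
An ordered pair $(e,e')$ contributes to $\E[Z^2]$ the amount $x_e x_{e'}$ if the edges are disjoint, $x_e x_{e'}/\pi(a)$ if they share exactly the point $a$, and $x_e^2/p_e \leq x_e/\eta$ if they are equal.
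Hence
\begin{equation*}
\E[Z^2] \leq x^2 + \sum_{a \in S} \frac{y_a^2}{\pi(a)} + \frac{x}{\eta} \leq x^2 + 2x + \frac{x}{\eta} \leq x^2 + \frac{3x}{\eta}.
\end{equation*}
By the Cauchy--Schwarz inequality, $q(G,\pi) \geq \Pr[Z>0] \geq \E[Z]^2/\E[Z^2] \geq x/(x + 3/\eta)$.
If $x \geq 3/\eta^2$, this certifies $q(G,\pi) \geq 1/(1+\eta) \geq 1-\eta$.
Otherwise $x + 3/\eta \leq 6/\eta^2$, so $\pi(H) \leq 2x \leq 12\, q(G,\pi)/\eta^2$.
\end{proof}

\subsection{Thinning the heavy set}
The heavy set may still contain almost all the points, each with a tiny probability.
We shrink it by moving its probability onto fewer points.
In this subsection, probabilities are allowed to be zero.
The next lemma halves one small group.
The greedy selection in its proof is the deterministic form of Maurey's argument, which is also the compression routine of \cite{yin2026}.

\begin{lemma} \label{lem-halve}
Let $B \subseteq S$ consist of $2s$ points, with $\sigma = \pi(B) \in (0,1]$.
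In $O(s^2 n)$ time, one can compute $\pi' : S \rightarrow [0,1]$ that agrees with $\pi$ outside $B$, is nonzero on at most $s$ points of $B$, and satisfies $\pi'(B) = \sigma$ and
\begin{equation*}
|q(G,\pi') - q(G,\pi)| \leq \sigma/\sqrt{s} + 2\sigma^2.
\end{equation*}
\end{lemma}
\begin{proof}
Let $Y = R \setminus B$, whose distribution will be the same under $\pi$ and $\pi'$.
In this proof, the inner product of two functions of $Y$ is the expectation of their product.
Let $g$ indicate that $Y$ spans no edge, and for $a \in B$ let $\psi_a$ indicate that $Y$ meets $\varGamma(a)$.
For $Z \subseteq B$, let $\phi(Z)$ be the probability that $Y \cup Z$ spans an edge while $Y$ does not.
Then $q(G,\pi) = 1 - \E[g] + \E[\phi(R \cap B)]$.
Moreover, $\phi(\emptyset) = 0$ and $\phi(\{a\}) = \ip{\psi_a}{g}$.

For every $Z \subseteq B$ we have $|\phi(Z) - \sum_{a \in Z}\phi(\{a\})| \leq |Z|(|Z|-1)$.
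Indeed, the two terms on the left are equal if $|Z| \leq 1$, and otherwise both lie in $[0,|Z|]$.
For $Z = R \cap B$, the expectation of $|Z|(|Z|-1)$ is at most $\sigma^2$.
So $\E[\phi(R \cap B)]$ is within $\sigma^2$ of $\sum_{a \in B} \pi(a) \ip{\psi_a}{g}$.
The same argument applies to any $\pi'$ that agrees with $\pi$ outside $B$ and has $\pi'(B) = \sigma$.
Since $\norm{g} \leq 1$, we get
\begin{equation} \label{eq-halve}
|q(G,\pi') - q(G,\pi)| \leq \Big\lVert \sum_{a \in B} (\pi'(a) - \pi(a))\, \psi_a \Big\rVert + 2\sigma^2.
\end{equation}

Let $\bar{\psi} = \sum_{a \in B} \pi(a)\psi_a/\sigma$ and $w_0 = 0$.
For $l = 1,\dots,s$, choose $c_l \in B$ to minimize the norm of $w_l = w_{l-1} + \psi_{c_l} - \bar{\psi}$.
Under the weights $\pi(c)/\sigma$, the functions $\psi_c - \bar{\psi}$ average to zero, and each has norm at most 1.
So the weighted average of $\norm{w_{l-1} + \psi_c - \bar{\psi}}^2$ is at most $\norm{w_{l-1}}^2 + 1$, and by induction $\norm{w_s}^2 \leq s$.
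For $a \in B$, define $\pi'(a) = (\sigma/s) \cdot |\{l : c_l = a\}|$.
The vector in Equation~\ref{eq-halve} is then $(\sigma/s) w_s$, whose norm is at most $\sigma/\sqrt{s}$.

For the running time, let $P(T) = \prod_{b \in T \setminus B} (1-\pi(b))$.
Each inner product $\ip{\psi_a}{\psi_c} = 1 - P(\varGamma(a)) - P(\varGamma(c)) + P(\varGamma(a) \cup \varGamma(c))$ takes $O(n)$ time.
Given all of them, the selection takes $O(s^2)$ time if we maintain $\ip{w_l}{\psi_c - \bar{\psi}}$ for every $c \in B$.
\end{proof}

\noindent
We apply this lemma in rounds.
As in the deterministic construction of $\varepsilon$-approximations by repeated halving \cite{matousek1995}, we let the groups grow from round to round, so that the errors are summable.

\begin{lemma} \label{lem-thin}
Let $H \subseteq S$, $M = \pi(H)$, and $\kappa \in (0,1)$.
In $O(n^2/\kappa^2)$ time, one can compute $\pi' : S \rightarrow [0,1]$ that agrees with $\pi$ outside $H$, is nonzero on $O((1+M)\kappa^{-3}\log^6 n)$ points of $H$, and satisfies $|q(G,\pi') - q(G,\pi)| \leq 4\kappa M$.
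\end{lemma}
\begin{proof}
The total probability of $H$ will remain $M$ throughout.
In round $r = 1,2,\dots$, set $\kappa_r = \kappa/r^2$ and $s_r = \lceil \kappa_r^{-2} \rceil$, and let $n_r$ be the current number of points of $H$ with nonzero probability.
If $n_r \leq 8 s_r (1+M)/\kappa_r$, we stop.
Otherwise, at least $n_r/2$ of these points have probability at most $2M/n_r$.
From them we form $\lfloor n_r/(4s_r) \rfloor \geq n_r/(8 s_r)$ disjoint groups of $2s_r$ points.
We apply Lemma~\ref{lem-halve} to the groups in turn, each time with the current probabilities.

Each group has total probability $\sigma \leq 4 s_r M/n_r \leq \kappa_r/2$.
So processing it changes $q$ by at most $\sigma/\sqrt{s_r} + 2\sigma^2 \leq 2\kappa_r \sigma$.
Round $r$ therefore changes $q$ by at most $2\kappa_r M$, and all the rounds together change it by at most $4\kappa M$.

Each group loses at least $s_r$ points, so $n_{r+1} \leq 7n_r/8$.
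Hence we stop at some $r = O(\log n)$, and the stopping rule gives the bound on the number of remaining points.
Round $r$ takes $O(n_r s_r n)$ time.
The total is $O(n^2 \kappa^{-2} \sum_{r \geq 1} r^4 (7/8)^r) = O(n^2/\kappa^2)$.
\end{proof}

\noindent
After thinning, the algorithm of Sec.~\ref{sec-alg} has to decide only the few surviving heavy points.
The terms $v_k(X^j)$ that it leaves open concern a light graph.

\begin{lemma} \label{lem-graph}
For any graph $G$ on $S$, one can estimate $q(G,\pi)$ with relative error $O(\eta)$ in time that is bounded both by $\tilde{O}(n^2/\eta^6 + n/\eta^{26})$ and by $\eta^{-O(1)} n^2 \log n$.
\end{lemma}
\begin{proof}
Write $q = q(G,\pi)$ and apply Lemma~\ref{lem-heavy}.
If it certifies $q \geq 1-\eta$, we output 1.
Otherwise we have a heavy set $H$ with $\pi(H) \leq 12q/\eta^2$, and we apply Lemma~\ref{lem-thin} with $\kappa = \eta^3$.
In $O(n^2/\eta^6)$ time, this yields $\pi'$ that is nonzero on $k = O(\eta^{-11}\log^6 n)$ points of $H$, such that $q' = q(G,\pi')$ satisfies $|q'-q| \leq 48\eta q$.
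So it suffices to estimate $q'$ with relative error $O(\eta)$.
We delete the points of probability zero.
If $k=0$, what remains is light and Corollary~\ref{cor-light} applies.

If $k \geq 1$, we list the $k$ surviving points of $H$ first.
We define the distance of two points to be 1 if they are adjacent in $G$ and 0 otherwise.
The expected diameter under $\pi'$ is then $q'$.
Since Sec.~\ref{sec-fptas} does not use the triangle inequality, Lemma~\ref{lem-greedy} gives sets $X^1,\dots,X^N \subseteq H$ and a number $A \geq 0$ with $|q' - A - V| \leq 2\eta q'$, where $V = \frac{1}{N}\sum_j v_k(X^j)$.
In particular $V \leq (1+2\eta)q'$, so it is enough to estimate each $v_k(X^j)$ with relative error $O(\eta)$.

With these distances, $v_k(X)$ is the probability that $\rho_k(X) = 0$ and $R \setminus H$ spans an edge.
It is zero if $X$ spans an edge.
Otherwise, let $T$ be the set of points outside $H$ with a neighbor in $X$.
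Then $\rho_k(X) = 0$ exactly when $R$ avoids $T$, and by independence
\begin{equation*}
v_k(X) = \prod_{a \in T} (1-\pi(a)) \cdot q(G - H - T, \pi).
\end{equation*}
The graph $G-H-T$ is light, so Corollary~\ref{cor-light} provides the estimate.

The total time is $O(n^2/\eta^6 + k^2N^2 n + kNn\log n + N(n^2 + 1/\eta))$, where $N = O(\eta^{-2}\log^2(2k))$.
This gives the first bound.
For the second, note that $k$ is polylogarithmic in $n$ and polynomial in $1/\eta$, and that $N \leq \eta^{-O(1)} \log n$.
\end{proof}

\subsection{Handling all thresholds}
The integrand in Equation~\ref{eq-integral} may take $\Theta(n^2)$ values.
We cannot simply ignore the thresholds at which it is tiny, because remote points of small probability may account for most of $\diam_\mathcal{S}$.
For those thresholds we use a first-order formula.
Given $G$, let $U$ be the set of points of degree greater than $\eta$, let $\theta(a) = 1 - \prod_{b \in \varGamma(a)} (1-\pi(b))$, and define
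\begin{equation*}
q^*(G) = \sum_{a \in U} \pi(a)\theta(a) + \mu(G - U).
\end{equation*}

\begin{lemma} \label{lem-rare}
Writing $q^* = q^*(G)$, we have
\begin{equation*}
\frac{q^*}{1 + 2\eta + 4q^*/\eta^2} \leq q(G,\pi) \leq q^*.
\end{equation*}
\end{lemma}
\begin{proof}
Let $W_1$ count the points of $U \cap R$ that have a neighbor in $R$, let $W_2$ count the edges of $G-U$ with both endpoints in $R$, and set $W = W_1 + W_2$.
Then $\E[W] = q^*$, and $R$ spans an edge if and only if $W \geq 1$.
This proves the upper bound.

For the lower bound, assume $q^* > 0$ and write $\mu = \mu(G-U)$.
As $G - U$ is light, counting disjoint and intersecting pairs of edges separately gives $\E[W_2(W_2-1)] \leq \mu^2 + 2\eta\mu$.
The variable $C = |U \cap R|$ is at least $W_1$, is independent of $W_2$, and satisfies $\E[C(C-1)] \leq \pi(U)^2$.
Hence
\begin{equation*}
\E[W(W-1)] \leq \E[(C+W_2)(C+W_2-1)] \leq (\pi(U) + \mu)^2 + 2\eta\mu.
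\end{equation*}
Every $a \in U$ has $\theta(a) \geq 1 - \exp(-\eta) \geq \eta/2$, so $\pi(U) + \mu \leq 2q^*/\eta$.
Also $\mu \leq q^*$.
Therefore $\E[W^2] \leq q^*(1 + 2\eta + 4q^*/\eta^2)$, and the lemma follows from $\Pr[W \geq 1] \geq \E[W]^2/\E[W^2]$.
\end{proof}

We can now describe the whole algorithm.
Abbreviate $q(t) = q(G_t,\pi)$ and $q^*(t) = q^*(G_t)$.
Both are right-continuous step functions that vanish for $t \geq \diam(S)$, and $q$ is non-increasing.

First, we compute all the values of $q^*$.
We sort the pairs by decreasing distance and insert them as edges one at a time.
We maintain the degrees, the numbers $\theta(a)$, the set $U$, and the two terms of $q^*$.
An insertion takes constant time, except that when a point enters $U$ we spend $O(n)$ time removing its edges from $\mu(G-U)$.
Each point enters $U$ at most once.
So this phase takes $O(n^2\log n)$ time, including the sorting.

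Next, let $t_0 \geq 0$ be the smallest number such that $q^*(t) \leq \eta^3$ for all $t \geq t_0$.
By Lemma~\ref{lem-rare}, we have $q(t) \leq q^*(t) \leq (1+6\eta) q(t)$ for $t \geq t_0$.
Thus $\int_{t_0}^\infty q^*(t)\,dt$, which we compute exactly, estimates $\int_{t_0}^\infty q(t)\,dt$ with relative error $6\eta$.
If $t_0 = 0$, we are done.
Otherwise, set $t_l = t_0/(1+\eta)^l$ for $l \geq 1$ and $K = \lceil \log_{1+\eta} \eta^{-4} \rceil$.
The rest of the integral is captured by $K$ thresholds.

\begin{lemma} \label{lem-sum}
If $t_0 > 0$, then $\sum_{l=1}^K (t_{l-1} - t_l)\, q(t_l)$ differs from $\int_0^{t_0} q(t)\,dt$ by at most $2\eta \cdot \diam_\mathcal{S}$.
\end{lemma}
\begin{proof}
By the choice of $t_0$, we have $q^*(t) > \eta^3$ for all $t$ slightly smaller than $t_0$.
The lower bound in Lemma~\ref{lem-rare} is increasing in $q^*$, so $q(t) \geq \eta^3/(1+6\eta) \geq \eta^3/2$ for these $t$.
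By monotonicity, the same holds for all $t < t_0$.
Hence $\diam_\mathcal{S} \geq \eta^3 t_0/2$, and
\begin{equation*}
\int_0^{t_K} q(t)\,dt \leq t_K \leq \eta^4 t_0 \leq 2\eta \cdot \diam_\mathcal{S}.
\end{equation*}
Since $q$ is non-increasing and $t_{l-1} - t_l = (1+\eta)(t_l - t_{l+1})$, we also have
\begin{equation*}
\int_{t_l}^{t_{l-1}} q(t)\,dt \leq (t_{l-1} - t_l)\, q(t_l) \leq (1+\eta)\int_{t_{l+1}}^{t_l} q(t)\,dt.
\end{equation*}
So the sum lies between $\int_{t_K}^{t_0} q(t)\,dt$ and $(1+\eta)\int_0^{t_0} q(t)\,dt$, which proves the lemma.
\end{proof}

\noindent
Finally, we estimate $q(t_1),\dots,q(t_K)$ by Lemma~\ref{lem-graph}, substitute the estimates into the sum of Lemma~\ref{lem-sum}, and add $\int_{t_0}^\infty q^*(t)\,dt$.
By Equation~\ref{eq-integral}, the result estimates $\diam_\mathcal{S}$ with relative error $O(\eta)$.
As $K = O(\eta^{-1}\log(1/\eta))$, we arrive at our second result.

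\begin{theorem} \label{thm-fast}
There is a deterministic algorithm that, given $\mathcal{S}$ in $\mathbb{R}^d$ and $\varepsilon \in (0,1/2]$, computes a $(1+\varepsilon)$-approximation of $\diam_\mathcal{S}$ in $\varepsilon^{-O(1)} n^2 \log n + O(dn^2)$ time.
Its running time is also bounded by $\tilde{O}(n^2/\varepsilon^7 + n/\varepsilon^{27}) + O(dn^2)$.
\end{theorem}

The term $O(dn^2)$ in both theorems is only the cost of the distance matrix, so the theorems hold in any metric space once that matrix is given.
Since we never used the triangle inequality, we may also replace $\dist$ by $\dist^j$ for a fixed integer $j \geq 1$.
Furthermore, Lemma~\ref{lem-graph} applies both to $G_t$ and to its complement.
These remarks give the following.

\begin{corollary} \label{cor-tail}
Let $\mathcal{S}$ be a stochastic dataset in a metric space, given with its distance matrix.
For $\varepsilon \in (0,1/2]$, each of the following can be $(1+\varepsilon)$-approximated deterministically in $\varepsilon^{-O(1)} n^2 \log n$ time. \\
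\textnormal{(1)} The moment $\E[\diam(R)^j]$, for any fixed integer $j \geq 1$. \\
\textnormal{(2)} The probability that $\diam(R) > t$, for any given $t \geq 0$. \\
\textnormal{(3)} The probability that $R$ contains two distinct points at distance at most $t$, for any given $t \geq 0$.
\end{corollary}

\newpage
\appendix
{\huge \bf \noindent Appendix}

\section{A quadratic lower bound in metric spaces} \label{app-lower}
Consider a deterministic $\delta$-approximation algorithm with $\delta < 2$ that accesses a general metric by querying distances.
Run it on the dataset in which all probabilities are 1 and all distances between distinct points are 1.
Its output is at most 1.
Suppose it does not query some pair.
Changing the distance of that pair to 2 gives another metric, on which the algorithm returns the same output.
But the expected diameter is now 2, so the output should be at least $2/\delta > 1$.
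Hence all $\binom{n}{2}$ distances must be queried.
This argument concerns general metrics, and we claim no lower bound for points given by coordinates.

\section{Bit complexity} \label{app-bits}
We check that the scheme of Theorem~\ref{thm-fptas} is also fully polynomial in the bit model, for rational coordinates and probabilities.
We first replace each distance by a rational estimate with relative error $\eta$ and polynomially many bits.
This changes the diameter of every realization, and hence $\diam_\mathcal{S}$, by a relative error of at most $\eta$.
The rounded distances may violate the triangle inequality, which does no harm.

Let $\alpha$ be the product of the denominators of the probabilities, and $\beta$ the product of the denominators of the rounded distances.
Every expectation computed by Lemma~\ref{lem-inner} is an integer multiple of $1/(\alpha\beta)$.
Each number $\gamma$ and each score is a sum of polynomially many terms.
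Each term is such an expectation or a distance, multiplied by a small integer and by at most one probability.
So these numbers are integer multiples of $1/(\alpha^2\beta)$, and their absolute values are at most a polynomial in $n$ and $1/\eta$ times the largest distance.
They therefore have polynomially many bits, and the algorithm can be carried out exactly.

\end{document}
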